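\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{Weighted Tur\'an numbers and symmetric divisors on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Tur\'an problem for integer-weighted graphs up to a bounded, eventually periodic term, and extend the solution to polynomials vanishing along diagonals. We also determine which $S_n$-invariant line bundles on $\M_{0,n}$ have a section.
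\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem gives the least number of edges in a graph on $n$ vertices in which every $k$ vertices span an edge. The weighted problem, studied by Bondy and Tuza \cite{BT} and by F\"uredi and K\"undgen \cite{FK}, is as follows. Assign an integer $w_{ij}$ to each pair of elements of $[n]=\{1,\ldots,n\}$, and write $w(I)$ for the sum of the weights of the pairs in $I\subseteq[n]$. Given $n\ge k\ge2$ and $r\ge1$, determine
\[
\beta(n,k,r)=\min\{\,w([n]) : w(I)\ge r \text{ whenever } |I|=k\,\}.
\]
The problem is usually stated with an upper bound on $w(I)$, and the substitution $w_{ij}\mapsto c-w_{ij}$ exchanges the two forms. F\"uredi and K\"undgen found $\beta(n,k,r)$ exactly in many cases. For general $k$ and $r$ they proved that $\beta(n,k,r)=m\binom n2+O(n)$, where $m$ is the least real number such that
\begin{equation}\label{defm}
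\lfloor m\rfloor+\lfloor 2m\rfloor+\cdots+\lfloor (k-1)m\rfloor\ge r .
\end{equation}
To our knowledge the linear term has not been determined in general.

The problem has an algebraic form. If the weights are nonnegative, the polynomial $f_w=\prod_{i<j}(x_i-x_j)^{w_{ij}}$ vanishes to order $w(I)$ where the variables indexed by $I$ coincide. Let $\alpha(n,k,r)$ be the least degree of any nonzero polynomial in $n$ variables that vanishes to order at least $r$ wherever $k$ of the variables coincide. This is the initial degree of the $r$th symbolic power of the ideal of the $k$-equals arrangement. Li and Li \cite{LL} showed that the ideal itself is generated by products $f_w$, so that $\alpha(n,k,1)$ is Tur\'an's number. With general multiplicities, products of differences do not account for all polynomials. This is reflected in the existence of effective divisors on $\M_{0,n}$ that are not equivalent to sums of boundary divisors; see \cite{DGJ}.

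We treat the two problems together. The number $m$ is a point of discontinuity of the left side of (\ref{defm}), so $m=p/q$ in lowest terms with $q\le k-1$. Put
\begin{equation}\label{notation}
T_i=\sum_{j=1}^{i-1}\bigl(\lceil jm\rceil-1\bigr),\qquad
J=\Bigl\lfloor\frac{k-1}{q}\Bigr\rfloor,\qquad
\rho=r-T_k,\qquad s=\Bigl\lfloor\frac J\rho\Bigr\rfloor .
\end{equation}
At $m$ the left side of (\ref{defm}) jumps from $T_k$ to $T_k+J$. Hence $1\le\rho\le J$.

\begin{theorem}\label{total}
Fix $k\ge2$ and $r\ge1$. Over any field, each of $\alpha(n,k,r)$ and $\beta(n,k,r)$ has the form
\[
T_n+\Bigl\lfloor\frac{n-1}{qs}\Bigr\rfloor-\varepsilon(n),
\]
where $\varepsilon(n)$ is a nonnegative integer, bounded in terms of $k$, and $\varepsilon(n+qs)=\varepsilon(n)$ for all large $n$. In particular, both functions are eventually quasi-polynomials, equal to
\[
m\binom n2-\Bigl(\frac{q+1}{2q}-\frac1{qs}\Bigr)n+O(1).
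\]
If equality holds in (\ref{defm}), then $\varepsilon(n)=0$ for every $n\ge k$.
\end{theorem}

If one bounds the degree in each variable instead of the total degree, there is a closed formula. For $n\ge2$ and $d\ge0$, let $e=\gcd(n-1,d+1)$ and put
\begin{equation}\label{defS}
S_k(n,d)=\sum_{i=1}^{k-1}\Bigl\lfloor\frac{i(d+1)}{n-1}\Bigr\rfloor
-\Bigl\lceil\frac12\Bigl\lfloor\frac{(k-1)e}{n-1}\Bigr\rfloor\Bigr\rceil .
\end{equation}
We prove the following.
\begin{itemize}
\item If $nd$ is even, then $S_k(n,d)$ is the largest order to which a nonzero polynomial of degree at most $d$ in each of $n$ variables can vanish along all $k$-fold diagonals. A single $d$-regular multigraph attains it for every $k$. If $nd$ is odd, the largest order is $S_k(n,d)$ or $S_k(n,d)-1$ (Theorem \ref{partial}).
\item An $S_n$-invariant line bundle on $\M_{0,n}$ has a section if and only if it is a nonnegative integral combination of boundary divisors. The numbers $S_k(n,d)$ say exactly when this happens (Theorem \ref{divisors}). This is an integral form of Keel and McKernan's description of the symmetric effective cone \cite{KM}.
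\item Every $S_n$-invariant line bundle on $\M_{0,n}$ that is nonnegative on $\operatorname{F}$-curves has a section (Corollary \ref{Fnef}).
\end{itemize}

Several ingredients have antecedents. For graphs, Proposition \ref{inequalities}(1) is the averaging argument of Katona, Nemetz and Simonovits \cite{KNS}, and the last sentence of Theorem \ref{total} belongs with the exact results of \cite{BT,FK}. We claim no novelty for that sentence in the case of $\beta$. Graphs of density $m$ were first constructed in \cite{FK}. Ours incorporate the deletion of a forest with small components, an idea used for simple graphs in \cite{GG,GST}. Proposition \ref{inequalities}(2) is the polynomial form of the test curves of \cite{KM}. The translation between weighted graphs and divisors on $\M_{0,n}$ is used in \cite{DGJ,MS}.

Orders of vanishing along diagonals also occur in the theory of the quantum Hall effect, where they are called patterns of zeros \cite{WW}. Simon, Rezayi and Cooper \cite{SRC} ask for the largest density $n/d$ compatible with given $k$ and $r$, for symmetric or antisymmetric polynomials. Corollary \ref{density} answers the analogous question when no symmetry is imposed.

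We do not solve their problem with the symmetry imposed. We also do not determine the periodic term $\varepsilon(n)$ in general, or decide whether it is always the same for $\alpha$ and $\beta$.

\emph{Outline of paper:} In Section \ref{orders} we prove two inequalities between the orders of a polynomial along different diagonals. In Section \ref{graphs} we construct the graphs needed later, by following the Euclidean algorithm. Theorem \ref{total} is proved in Section \ref{totalsection}. In Section \ref{partialsection} we treat polynomials of bounded degree in each variable, and in Section \ref{modulisection} we apply the result to $\M_{0,n}$.

\section{Orders of vanishing along diagonals}\label{orders}

We work over an arbitrary field. Let $f$ be a nonzero polynomial in variables $x_v$ indexed by a finite set $V$. For a nonempty set $I\subseteq V$, let $\p_I$ be the ideal generated by the differences $x_i-x_j$ with $i,j\in I$. Write $\ord_If$ for the largest $\sigma$ such that $f\in\p_I^\sigma$. This is a valuation, and it is zero if $|I|=1$. For nonnegative weights, $\ord_If_w=w(I)$. We put
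\[
o_i(f)=\min_{|I|=i}\ord_If .
\]

\subsection{Restriction and contraction}
A weighted graph can be restricted to a subset, or a subset can be contracted to a vertex. Both operations have analogues for polynomials.

Fix $I\subseteq V$ and $i_0\in I$, and let $\sigma=\ord_If$. Use the coordinates $y=x_{i_0}$, $t_i=x_i-y$ for $i\in I\setminus\{i_0\}$, and $x_v$ for $v\notin I$. Then $\p_I$ is generated by the $t_i$, and
\[
f=\sum_{|\gamma|\ge\sigma}t^\gamma f_\gamma ,
\]
where each $f_\gamma$ is a polynomial in $y$ and the $x_v$ with $v\notin I$.

\begin{lemma}[Restriction]\label{restriction}
There is a nonzero form $f|_I$ of degree $\sigma$ in the differences $x_i-x_j$, $i,j\in I$, such that $\ord_A(f|_I)\ge\ord_Af$ for every nonempty $A\subseteq I$.
\end{lemma}

\begin{proof}
Take the part of $f$ of degree $\sigma$ in the $t_i$. Expand it in monomials in the other coordinates, and let $f|_I$ be a nonzero coefficient. For $A\subseteq I$, the ideal $\p_A$ is generated by linear forms in the $t_i$, so both steps preserve its powers.
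\end{proof}

\begin{definition}
A \emph{contraction} of $f$ along $I$, written $f/I$, is any nonzero coefficient $f_\gamma$ with $|\gamma|=\sigma$.
\end{definition}

\begin{lemma}[Contraction]\label{contraction}
Let $A\subseteq V\setminus I$.
\begin{enumerate}
\item If $A$ is nonempty, then $\ord_A(f/I)\ge\ord_Af$.
\item $\ord_{A\cup\{y\}}(f/I)\ge\ord_{A\cup I}f-\sigma$.
\item $\deg(f/I)\le\deg f-\sigma$.
\item If $P$ divides $f$ and $\ord_IP=0$, then $P|_{t=0}$ divides $f/I$.
\item If $f$ has degree at most $d_i$ in $x_i$ for $i\in I$, then $f/I$ has degree at most $\sum_{i\in I}d_i-2\sigma$ in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $\p_A$ do not involve the $t_i$, and $\p_{A\cup I}=(t)+\p_{A\cup\{y\}}$. This gives (1) and (2), and (3) is clear. For (4), write $f=PF$. Then $\ord_IF=\sigma$, so $f_\gamma=P|_{t=0}\,F_\gamma$ when $|\gamma|=\sigma$.

For (5), replace $x_i$ by $1/x_i$ in $f$ for every $i\in I$, and multiply by $\prod_{i\in I}x_i^{d_i}$. The result is a polynomial. We have $1/x_i-1/y=-t_i/y^2+O(t_i^2)$. So for $|\gamma|=\sigma$, the coefficient of $t^\gamma$ in this polynomial is
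\[
(-1)^\sigma\,y^{\sum d_i-2\sigma}f_\gamma(1/y).
\]
It contains no negative power of $y$, which proves (5).
\end{proof}

\subsection{Two inequalities}

\begin{proposition}\label{inequalities}
Let $f$ be a nonzero polynomial in $n$ variables, and write $o_i=o_i(f)$.
\begin{enumerate}
\item For $2\le i\le n-1$, we have $(i-1)(o_{i+1}-o_i)\ge 2o_i$.
\item If $f$ has degree at most $d$ in each variable, then $2o_n\le nd$, and for $1\le i\le n-1$,
\[
(n-i)(o_{i+1}-o_i)\le id-2o_i .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose $I$ with $|I|=i+1$ and $\ord_If=o_{i+1}$. Put $F=f|_I$, and let $d_v$ be the degree of $F$ in $x_v$. Then $\ord_IF=\deg F=o_{i+1}$. Since $F/I\ne0$, Lemma \ref{contraction}(5) gives $\sum_v d_v\ge2o_{i+1}$.

The coefficient of $x_v^{d_v}$ in $F$ is a nonzero form of degree $o_{i+1}-d_v$, and it lies in $\p_{I\setminus\{v\}}^{o_i}$. Hence $d_v\le o_{i+1}-o_i$ for every $v$. Summing, we get $(i+1)(o_{i+1}-o_i)\ge2o_{i+1}$, which is (1).

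For (2), the first inequality is Lemma \ref{contraction}(5) with $I=[n]$. For the second, choose $I$ with $|I|=i$ and $\ord_If=o_i$. By Lemma \ref{contraction}(2), $f/I$ is divisible by $(y-x_v)^{o_{i+1}-o_i}$ for each of the $n-i$ indices $v\notin I$. Its degree in $y$ is at most $id-2o_i$.
\end{proof}

\section{Two families of graphs}\label{graphs}

In this section all weights are nonnegative integers. The degree of a vertex is the sum of the weights of the pairs containing it.

\begin{definition}
A weighted graph on $n$ vertices \emph{realizes} a nondecreasing sequence $(l_0,\ldots,l_{n-1})$ if $w(I)\ge l_0+\cdots+l_{|I|-1}$ for every set of vertices $I$, with equality for the set of all vertices.
\end{definition}

For example, the complete graph $K_c$ realizes $(0,1,\ldots,c-1)$. We use two operations.
\begin{itemize}
\item[(A)] Adding $1$ to every weight replaces $(l_i)$ by $(l_i+i)$.
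\item[(B)] A disjoint union of two graphs realizes the \emph{merge} of their sequences, that is, the list of all their terms in nondecreasing order.
\end{itemize}
To see (B), note that the weight of a $k$-set in the union is at least the sum of some $k$ terms of the merge, and so at least the sum of the first $k$.

Let $\mu=p/q>0$ be in lowest terms, and let $Z$ be a set of positive integers. Define a sequence $l(\mu,Z)=(l_0,l_1,\ldots)$ by
\begin{equation}\label{sequence}
l_i=\begin{cases}\lfloor i\mu\rfloor-1&\text{if $i=qj$ with $j\in Z$,}\\ \lfloor i\mu\rfloor&\text{otherwise.}\end{cases}
\end{equation}
It starts with $0$. It is nondecreasing, because $\lfloor(i-1)\mu\rfloor\le i\mu-1$ whenever $i\mu$ is an integer. For each integer $c\ge1$,
\begin{equation}\label{count}
\#\{i:l_i<c\}=\Bigl\lceil\frac{cq}{p}\Bigr\rceil+
\begin{cases}1&\text{if $c=pj$ with $j\in Z$,}\\0&\text{otherwise.}\end{cases}
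\end{equation}

\begin{lemma}\label{euclid}
Adding $i$ to the term $l_i$ of $l(p/q,Z)$, for all $i$, gives $l((p+q)/q,Z)$. Merging $l(p/q,Z)$ with $(0,1,2,\ldots)$ gives $l(p/(p+q),Z)$.
\end{lemma}

\begin{proof}
The first claim is immediate from (\ref{sequence}). Merging adds $c$ to the left side of (\ref{count}), and replacing $q$ by $p+q$ adds $c$ to the right side.
\end{proof}

\begin{proposition}\label{constructiontotal}
In the notation (\ref{notation}), for every $n\ge k$ there is a graph on $n$ vertices, of total weight $T_n+\lfloor(n-1)/(qs)\rfloor$, in which every $k$-set has weight at least $r$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of positive integers not divisible by $s$. We claim that every initial segment of $l(\mu,Z)$ is realized, for every rational $\mu>0$.

For $\mu=1$, cover the vertices of a complete graph by disjoint paths, all with $s$ vertices except possibly one shorter path. Delete the edges of these paths. An $i$-set meets at least $\lceil i/s\rceil$ paths, so it loses at most $i-\lceil i/s\rceil$ edges, with equality for the set of all vertices. This is the number of elements of $Z$ less than $i$, so the claim holds for $\mu=1$.

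An initial segment of a merge is a merge of initial segments. So by (A), (B) and Lemma \ref{euclid}, the claim for $p/q$ implies the claim for $(p+q)/q$ and for $p/(p+q)$. Every positive rational number is reached from $1$ in this way.

The sum of the first $i$ terms of $l(m,Z)$ is $T_i+\lfloor(i-1)/(qs)\rfloor$. For $i=k$ this is $T_k+\lfloor J/s\rfloor\ge T_k+\rho=r$.
\end{proof}

\begin{proposition}\label{constructionpartial}
Let $n\ge2$, $d\ge0$ and $e=\gcd(n-1,d+1)$. Put $Z_e=\{1,3,5,\ldots\}$ if $e$ is odd, and $Z_e=\{1,2,4,6,\ldots\}$ if $e$ is even. The first $n$ terms of $l\bigl(\frac{d+1}{n-1},Z_e\bigr)$ are realized by a graph in which every degree is at most $d$.
\end{proposition}

\begin{proof}
Put $a=n-1$ and $b=d+1$. We use induction on $a+b$.

Suppose $a=b$, so that $n=e+1$ and $d=n-2$. If $e$ is odd, delete a perfect matching from $K_n$. An $i$-set then loses at most $\lfloor i/2\rfloor$ edges. If $e$ is even, delete a path on three vertices and a perfect matching of the other vertices. An $i$-set with $i\ge2$ then loses at most $\lceil i/2\rceil$ edges. In both cases the bound is the number of elements of $Z_e$ less than $i$, and it is attained for $i=n$.

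If $b>a$, apply (A) to the graph for the pair $(a,b-a)$. This raises each degree by $a$.

If $a>b$, take the disjoint union of $K_b$ and the graph for $(a-b,b)$. Since $e\in Z_e$, formula (\ref{count}) shows that exactly $a-b+1$ terms of $l(b/(a-b),Z_e)$ are less than $b$. These are the terms realized by the smaller graph. By (B) and Lemma \ref{euclid}, the union realizes the terms of $l(b/a,Z_e)$ that are less than $b$, which are its first $a+1$ terms.
\end{proof}

\section{The least total degree}\label{totalsection}

In this section we prove Theorem \ref{total}, using the notation (\ref{notation}). Averaging gives a first lower bound, Lemma \ref{propagation}. The main step is Proposition \ref{removal}, which shows that a polynomial of small degree has $qs$ variables whose removal lowers its excess over $T_n$.

\subsection{A first lower bound}

\begin{lemma}\label{propagation}
If $o_k(f)\ge r$, then $o_i(f)\ge T_i+\rho$ for $k\le i\le n$. If moreover $\rho=J$, then $o_i(f)\ge T_i+\lfloor(i-1)/q\rfloor$ for $k\le i\le n$.
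\end{lemma}

\begin{proof}
We use induction on $i$. Pairing the terms $j$ and $i-j$ of $T_i$ gives
\[
2T_i=\sum_{j=1}^{i-1}\bigl(\lceil jm\rceil+\lceil(i-j)m\rceil-2\bigr)\ge(i-1)\bigl(\lceil im\rceil-2\bigr).
\]
If $o_i>T_i$, Proposition \ref{inequalities}(1) therefore gives $o_{i+1}-o_i>\lceil im\rceil-2$. Hence $o_{i+1}-o_i\ge T_{i+1}-T_i$, and the first claim follows.

For the second claim, put $U_i=T_i+\lfloor(i-1)/q\rfloor=\sum_{j<i}\lfloor jm\rfloor$, and suppose $o_i\ge U_i$. If $q\nmid i$, then $U_{i+1}-U_i=T_{i+1}-T_i$, and the previous step applies. Suppose $q\mid i$. Then $\lfloor jm\rfloor+\lfloor(i-j)m\rfloor\ge im-1$ for $1\le j<i$, with strict inequality for $j=q$. This value of $j$ occurs, since $q<k\le i$. So $2U_i>(i-1)(im-1)$, and $o_{i+1}-o_i\ge im=U_{i+1}-U_i$.
\end{proof}

We also need the behavior of $T_i$ under addition. Write
\[
T_i=m\binom i2-\frac{q+1}{2q}\,i+\tau(i),\qquad \tau(0)=1 .
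\]
For $i\ge0$ one has $\tau(i+1)-\tau(i)=\lceil im\rceil-im-\frac{q-1}{2q}$. These differences have absolute value less than $1/2$, and any $q$ consecutive ones sum to zero. So $\tau$ has period $q$, it equals $1$ on multiples of $q$, and $|\tau|\le k$. For positive integers $n_j$ with sum $N$,
\begin{equation}\label{addition}
\sum_jT_{n_j}+m\sum_{j<l}n_jn_l=T_N-\tau(N)+\sum_j\tau(n_j).
\end{equation}

\subsection{Removing a block}

\begin{proposition}\label{removal}
There is a number $n_0$, depending only on $k$, with the following property. Let $f$ be a nonzero polynomial in $n\ge n_0$ variables with $o_k(f)\ge r$ and $\deg f\le T_n+n/(qs)$. Then there is a set $A\subset[n]$ with $|A|=n-qs\ge k$ and
\[
\ord_Af-T_{n-qs}\le\deg f-T_n-1 .
\]
\end{proposition}

\begin{proof}
We divide the variables into blocks, show that all but a bounded number of the blocks have a standard form, and remove one standard block.

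\emph{Step 1: The blocks.} Start with $f_0=f$ and $V_0=[n]$. Suppose that $f_{j-1}$ has been defined, as a polynomial in $y_1,\ldots,y_{j-1}$ and the $x_v$ with $v\in V_{j-1}$, and that $|V_{j-1}|\ge2k-1$. Choose $I_j$ maximal among the nonempty subsets $I\subseteq V_{j-1}$ with $\ord_If_{j-1}\le T_{|I|}$. Such subsets exist, since $T_1=0$. Put
\[
n_j=|I_j|,\qquad \sigma_j=\ord_{I_j}f_{j-1},\qquad f_j=f_{j-1}/I_j,\qquad V_j=V_{j-1}\setminus I_j,
\]
and call the new variable $y_j$.

By Lemmas \ref{contraction}(1) and \ref{propagation}, we have $\ord_If_{j-1}>T_{|I|}$ for every $I\subseteq V_{j-1}$ with $|I|\ge k$. So $n_j\le k-1$, and the process stops at an index $t$ with $k\le|V_t|\le2k-2$. We contract $I_{t+1}=V_t$ as a last block, with the same notation. It satisfies $\sigma_{t+1}>T_{n_{t+1}}$.

For $j\le t$ put
\[
\delta_j=T_{n_j}-\sigma_j\ge0,\qquad c_j=\lceil n_jm\rceil+\delta_j .
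\]
For $v\in V_j$, maximality of $I_j$ gives $\ord_{I_j\cup\{v\}}f_{j-1}\ge T_{n_j+1}+1=\sigma_j+c_j$. By Lemma \ref{contraction}(2), $f_j$ is divisible by $\prod_{v\in V_j}(y_j-x_v)^{c_j}$. By Lemma \ref{contraction}(4), these factors persist under the later contractions. Thus
\[
f_{t+1}=h\cdot\prod_{1\le j<l\le t+1}(y_j-y_l)^{c_jn_l}
\]
for some nonzero polynomial $h$ in $y_1,\ldots,y_{t+1}$.

For a nonempty set $B\subseteq[t+1]$, put $I_B=\bigcup_{j\in B}I_j$ and
\[
Q(B)=\sum_{j\in B}\sigma_j+\sum_{j,l\in B,\ j<l}c_jn_l .
\]
Apply Lemma \ref{contraction}(2) at the steps in $B$, and Lemma \ref{contraction}(1) at the other steps. This gives the first inequality below, and Lemma \ref{contraction}(3) gives the second:
\begin{equation}\label{Q}
\ord_{I_B}f\le Q(B)+\ord_Bh,\qquad \deg f\ge Q([t+1])+\deg h .
\end{equation}

Call a block $I_j$ with $j\le t$ \emph{regular} if $q\mid n_j$ and $\delta_j=0$. A regular block has $c_j=mn_j$, and an irregular block has $c_j\ge mn_j+1/q$. Call a regular block \emph{short}, \emph{standard} or \emph{long} according as $n_j<qs$, $n_j=qs$ or $n_j>qs$. Let $u$, $a$ and $b$ be the numbers of irregular, short and long blocks.

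\emph{Step 2: Long blocks force $h$ to have large degree.} We claim that
\begin{equation}\label{degh}
\deg h\ge\frac1k\binom b2-b .
\end{equation}
Any $\rho$ long blocks contain at least $\rho q(s+1)\ge q(J+1)\ge k$ variables. In particular, $b=0$ if $\rho=1$. If $b<\rho$, the right side of (\ref{degh}) is not positive, because $\rho<k$. So assume $b\ge\rho\ge2$.

Let $B$ index $\rho$ long blocks, and put $N=|I_B|$. By (\ref{addition}), $Q(B)=T_N+\rho-1$. By Lemma \ref{propagation}, $\ord_{I_B}f\ge T_N+\rho$. So (\ref{Q}) gives $\ord_Bh\ge1$.

Restrict $h$ to the $b$ variables of the long blocks, and apply Lemma \ref{propagation} with $(\rho,1)$ in place of $(k,r)$. The constant $m$ for this pair is $1/(\rho-1)$. We obtain
\[
\deg h\ge\sum_{i=1}^{b-1}\Bigl(\Bigl\lceil\frac i{\rho-1}\Bigr\rceil-1\Bigr),
\]
which implies (\ref{degh}).

\emph{Step 3: Most blocks are standard.} For $j\le t$ put
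\[
g_j=\tau(n_j)-\delta_j+(c_j-mn_j)\,|V_j| .
\]
By (\ref{addition}),
\[
Q([t+1])-T_n=\sum_{j\le t}g_j+(\sigma_{t+1}-T_{n_{t+1}})+\tau(n_{t+1})-\tau(n)\ge\sum_{j\le t}g_j-2k .
\]
Combine this with (\ref{Q}), the hypothesis on $\deg f$, and the bound $n_{t+1}\le2k$. We get
\begin{equation}\label{budget}
\sum_{j\le t}\Bigl(g_j-\frac{n_j}{qs}\Bigr)+\deg h\le4k .
\end{equation}

A regular block has $g_j=1$. So its term in (\ref{budget}) is zero if it is standard, at least $1/k$ if it is short, and at least $-k$ if it is long.

For an irregular block, $c_j-mn_j\ge\max(\delta_j,1/q)$, and hence $g_j\ge(|V_j|-1)/q-k$. Its term is therefore at least $(|V_j|-1)/k-2k$. The numbers $|V_j|$ are distinct positive integers, so the irregular blocks together contribute at least $\binom u2/k-2ku$. Using (\ref{degh}), we conclude that
\[
\frac ak+\Bigl(\frac1k\binom u2-2ku\Bigr)+\Bigl(\frac1k\binom b2-(k+1)b\Bigr)\le4k .
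\]
Thus $a$, $u$ and $b$ are bounded in terms of $k$. Every block has fewer than $2k$ elements. So if $n$ is large in terms of $k$, there is a standard block $I_j$.

\emph{Step 4: Removal.} Let $B=[t+1]\setminus\{j\}$ and $A=I_B$. Since $A$ contains $I_{t+1}$, we have $|A|\ge k$. As $c_l\ge mn_l$ for all $l\le t$,
\[
Q([t+1])-Q(B)\ge T_{qs}+m\,qs\,(n-qs)=T_n-T_{n-qs}+1,
\]
where the equality is (\ref{addition}). By (\ref{Q}),
\[
\ord_Af\le Q(B)+\deg h\le\deg f-(T_n-T_{n-qs}+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
We first treat $\alpha$. Put
\[
\varepsilon(n)=T_n+\Bigl\lfloor\frac{n-1}{qs}\Bigr\rfloor-\alpha(n,k,r).
\]
Proposition \ref{constructiontotal} gives $\varepsilon(n)\ge0$. Since $\deg f\ge o_n(f)$, Lemma \ref{propagation} gives $\varepsilon(n)\le n$. If equality holds in (\ref{defm}), then $\rho=J$ and $s=1$, and the same lemma gives $\varepsilon(n)=0$.

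For $n\ge n_0$, apply Proposition \ref{removal} to a polynomial $f$ of least degree with $o_k(f)\ge r$. By Lemma \ref{restriction}, $\alpha(n-qs,k,r)\le\ord_Af$. Hence $\varepsilon(n)\le\varepsilon(n-qs)$. It follows that $\varepsilon\le n_0$, and that $\varepsilon$ is eventually constant on each residue class modulo $qs$.

Next we treat $\beta$. Proposition \ref{constructiontotal} gives the same upper bound. Let $w$ be an integer weighting in which every $k$-set has weight at least $r$. Add to all weights an integer $c\ge0$ that makes them nonnegative. This replaces $r$ by $r+c\binom k2$, $m$ by $m+c$, and $T_i$ by $T_i+c\binom i2$. It does not change $q$, $J$, $\rho$, $s$ or the differences $w(I)-T_{|I|}$, and $n_0$ depends only on $k$.

We may therefore apply Lemma \ref{propagation} and Proposition \ref{removal} to $f_{w+c}$. The argument concludes as before, with the induced graph on $A$ in place of $f|_A$.
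\end{proof}

\begin{example}
For $k=5$, the theorem gives the following expansions $m\binom n2-\theta n+O(1)$.
\[
\begin{array}{c|cccccccccc}
r&1&2&3&4&5&6&7&8&9&10\\ \hline
m&1/4&1/3&1/2&1/2&2/3&3/4&1&1&1&1\\
s&1&1&2&1&1&1&4&2&1&1\\
\theta&3/8&1/3&1/2&1/4&1/3&3/8&3/4&1/2&0&0
\end{array}
\]
Increasing $r$ by $10$ increases $m$ by $1$ and does not change $s$ or $\theta$.
\end{example}

\begin{remark}
The term $\varepsilon(n)$ need not vanish. For $k=6$ and $r=12$ we have $m=1$ and $s=2$. Let $n$ be odd, and delete from $K_n$ a path on three vertices and a perfect matching of the other vertices. Every $6$-set keeps at least $12$ edges, and the total weight is $T_n+(n-3)/2$. So $\varepsilon(n)\ge1$.
\end{remark}

\section{Bounded degree in each variable}\label{partialsection}

In this section $n\ge2$ and $d\ge0$ are fixed, and $S_k=S_k(n,d)$ is given by (\ref{defS}). Note that $nd$ is even if and only if $e=\gcd(n-1,d+1)$ is odd.

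\begin{theorem}\label{partial}
Every nonzero polynomial $f$ of degree at most $d$ in each of $n$ variables satisfies $o_k(f)\le S_k$ for $1\le k\le n$.
\begin{enumerate}
\item If $nd$ is even, there is a $d$-regular graph with nonnegative integer weights $w$ such that $o_k(f_w)=S_k$ for all $k$.
\item If $nd$ is odd, there is a graph with nonnegative integer weights $w$, and all degrees at most $d$, such that $o_k(f_w)\ge S_k-1$ for all $k$.
\end{enumerate}
\end{theorem}

The upper bound rests on a numerical lemma, which we use again in Section \ref{modulisection}.

\begin{lemma}\label{numerical}
Let $k\le n-1$, and let $v_1=0,v_2,\ldots,v_k$ be integers with
\[
(n-i)(v_{i+1}-v_i)\le id-2v_i\qquad\text{for } 1\le i<k .
\]
Then $v_k\le S_k$. Moreover, $S_n=\lceil nd/2\rceil$.
\end{lemma}

\begin{proof}
Put $\mu=(d+1)/(n-1)$ and $\lambda_j=\lfloor j\mu\rfloor$. In this proof $q=(n-1)/e$ denotes the denominator of $\mu$. Let $(l_i)=l(\mu,\{1,3,5,\ldots\})$, so that $S_i=l_0+\cdots+l_{i-1}$. For $0\le j\le n-1$,
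\begin{equation}\label{reflection}
\lambda_j+\lambda_{n-1-j}=\begin{cases}d+1&\text{if } q\mid j,\\ d&\text{otherwise.}\end{cases}
\end{equation}
Summing over $j$ gives $S_n=(nd+e+1)/2-\lceil e/2\rceil=\lceil nd/2\rceil$.

We claim that for $1\le i\le n-2$,
\begin{equation}\label{step}
id-2S_i<(n-i)(l_i+1).
\end{equation}
Put $z=\lfloor(i-1)/q\rfloor$. Exactly $z+1$ of the integers $0,\ldots,i-1$ are divisible by $q$. So (\ref{reflection}) gives
\[
\sum_{j=0}^{n-1-i}(\lambda_{i+j}-\lambda_j)=\sum_{j=0}^{i-1}(\lambda_{n-1-j}-\lambda_j)=id+z+1-2\sum_{j=0}^{i-1}\lambda_j .
\]
Since $S_i=\sum_{j<i}\lambda_j-\lceil z/2\rceil$, this can be rewritten as
\[
id-2S_i=(n-i)\lambda_i+\sum_{j=1}^{n-1-i}(\lambda_{i+j}-\lambda_i-\lambda_j)+\bigl(2\lceil z/2\rceil-z-1\bigr).
\]
Each term of the sum is $0$ or $1$, and the last expression in parentheses is $0$ or $-1$. This proves (\ref{step}) when $l_i=\lambda_i$. Otherwise $i$ is an odd multiple of $q$ and $l_i=\lambda_i-1$. In that case the sum vanishes and $z$ is even, so $id-2S_i=(n-i)\lambda_i-1$. Again (\ref{step}) holds.

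Now suppose that $v_i\le S_i$ with $i<k$. Since $n-i-2\ge0$,
\[
(n-i)v_{i+1}\le id+(n-i-2)v_i\le id+(n-i-2)S_i<(n-i)(S_{i+1}+1).
\]
Hence $v_{i+1}\le S_{i+1}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
The upper bound follows from Proposition \ref{inequalities}(2) and Lemma \ref{numerical}. For the rest, take the graph of Proposition \ref{constructionpartial}.

If $e$ is odd, every $k$-set has weight at least $S_k$, so $o_k(f_w)=S_k$. The total weight is $S_n=nd/2$, so the graph is $d$-regular.

If $e$ is even, then for every $z$ the number of elements of $Z_e$ in $\{1,\ldots,z\}$ is at most $\lceil z/2\rceil+1$. So every $k$-set has weight at least $S_k-1$.
\end{proof}

\begin{corollary}\label{density}
Let $n\ge k\ge2$ and $r\ge1$, and define $m$ by (\ref{defm}). A nonzero polynomial $f$ of degree at most $d$ in each of $n$ variables, with $o_k(f)\ge r$, exists if $d+1>m(n-1)$. It does not exist if $d+1<m(n-1)$.
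\end{corollary}

\begin{proof}
Put $\mu=(d+1)/(n-1)$. If $\mu<m$, then $S_k\le\sum_{i=1}^{k-1}\lfloor i\mu\rfloor<r$. If $\mu>m$, then every $k$-set in the graph of Proposition \ref{constructionpartial} has weight at least
\[
\sum_{i=1}^{k-1}\bigl(\lceil i\mu\rceil-1\bigr)\ge\sum_{i=1}^{k-1}\lfloor im\rfloor\ge r .\qedhere
\]
\end{proof}

\section{Symmetric line bundles on $\M_{0,n}$}\label{modulisection}

In this section $n\ge5$, and the ground field is algebraically closed. We call a line bundle \emph{symmetric} if its class is invariant under permutations of the marked points.

\subsection{Divisor classes}
For $2\le|I|\le n-2$, let $\Delta_I=\Delta_{I^c}$ be the corresponding boundary divisor of $\M_{0,n}$. Let $B_k$ be the sum of the distinct $\Delta_I$ with $|I|=k$. By \cite{Keel}, $\Pic(\M_{0,n})$ is a free abelian group generated by the boundary divisors, and the relations among them are generated by the divisors of cross-ratios. The class of a symmetric line bundle can therefore be written as
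\[
D=\sum_{k=2}^{\lfloor n/2\rfloor}b_kB_k,\qquad b_k\in\Q .
\]
Keel and McKernan proved that some positive multiple of $D$ is effective if and only if all $b_k\ge0$ \cite[Thm.~1.3]{KM}. The $b_k$ need not be integers, so this does not decide whether $D$ itself has a section.

We regard a rational function $\phi$ on $\M_{0,n}$ as a $\operatorname{PGL}_2$-invariant rational function of $x_1,\ldots,x_n$. Its order along $\Delta_I$ is $\ord_I\phi$. Indeed, the substitution $x_i=y+\eta t_i$ for $i\in I$ defines a rational map to $\M_{0,n}$. This map is smooth at a general point of $\eta=0$, and there $\eta$ is a local equation for the preimage of $\Delta_I$.

In particular, let $w$ be an integer weighting in which every vertex has degree zero. Then $f_w$ is a rational function on $\M_{0,n}$, and its divisor is $\sum w(I)\Delta_I$.

\subsection{The effective classes}

\begin{theorem}\label{divisors}
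Let $D=\sum b_kB_k$ be the class of a symmetric line bundle on $\M_{0,n}$, and put $d=(n-1)b_2$. Then $d$ is an integer and $nd$ is even. The following are equivalent.
\begin{enumerate}
\item $H^0(\M_{0,n},D)\ne0$.
\item $d\ge0$, and $b_k\ge\frac d{n-1}\binom k2-S_k(n,d)$ for $3\le k\le n/2$.
\item $D$ is linearly equivalent to a combination of boundary divisors with nonnegative integer coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $D\sim\sum a_I\Delta_I$ with $a_I\in\Z$. By the description of the relations, $a_I=b_{|I|}+w^0(I)$ for $2\le|I|\le n/2$, where $w^0$ is a rational weighting in which every vertex has degree zero.

Put $w_{ij}=a_{\{i,j\}}=b_2+w^0_{ij}$. This is an integer weighting in which every vertex has degree $d$. So $d$ is an integer and $nd$ is even. Moreover,
\begin{equation}\label{defv}
a_I=w(I)-v_{|I|},\qquad\text{where}\quad v_k=b_2\binom k2-b_k .
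\end{equation}
The $v_k$ are integers, and $v_2=0$. Condition (2) says that $d\ge0$ and $v_k\le S_k(n,d)$ for $3\le k\le n/2$.

Assume (1). There is a nonzero regular function $\phi$ on $M_{0,n}$ with $\ord_I\phi\ge-a_I$ for all $I$. Then $f=\phi f_w$ is regular away from the diagonals, and $\ord_If\ge v_{|I|}$ for $2\le|I|\le n/2$. Since $v_2=0$, it is a polynomial. The function $\phi$ is regular at a general point of $x_i=\infty$, so $f$ has degree at most $d$ in each variable. Hence $d\ge0$, and Theorem \ref{partial} gives (2).

Assume (2), and let $w'$ be the $d$-regular graph of Theorem \ref{partial}(1). Every vertex has degree zero in $w'-w$. Adding the divisor of $f_{w'-w}$ to $\sum a_I\Delta_I$ gives
\[
D\sim\sum\bigl(w'(I)-v_{|I|}\bigr)\Delta_I .
\]
All the coefficients are nonnegative integers, which is (3). Finally, (3) clearly implies (1).
\end{proof}

Recall that the $\operatorname{F}$-curves are the one-dimensional boundary strata of $\M_{0,n}$.

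\begin{corollary}\label{Fnef}
Let $D$ be a symmetric line bundle on $\M_{0,n}$ with nonnegative degree on every $\operatorname{F}$-curve. Then $D$ is linearly equivalent to a nonnegative integral combination of boundary divisors.
\end{corollary}

\begin{proof}
We use the test curves of \cite{KM}. For $1\le i\le\lfloor n/2\rfloor-1$, fix $n-i$ marked points on a line. At a moving point of the line, attach a fixed curve carrying the set $I$ of the other $i$ marked points. For $i=1$, let the remaining marked point itself move. Call the resulting curve $C_i\subset\M_{0,n}$.

Letting the fixed pointed curves degenerate completely shows that $C_i$ is numerically equivalent to a sum of $\operatorname{F}$-curves. The curve $C_i$ meets each $\Delta_{I\cup\{j\}}$ with $j\notin I$ once. For $i\ge2$ it has degree $2-(n-i)$ on $\Delta_I$. It meets no other boundary divisor. Setting $b_1=v_1=0$ and using (\ref{defv}), we find
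\[
0\le D\cdot C_i=(n-i)b_{i+1}-(n-i-2)b_i=id-2v_i-(n-i)(v_{i+1}-v_i).
\]
The case $i=1$ gives $d\ge0$. Lemma \ref{numerical} then gives $v_k\le S_k(n,d)$ for $k\le n/2$, and Theorem \ref{divisors} applies.
\end{proof}

\begin{example}
Let $n=10$. Each entry in the table gives $S_k(10,d)$, followed in parentheses by $\lfloor\frac d9\binom k2\rfloor$.
\[
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
k=3&0\,(0)&0\,(0)&0\,(1)&1\,(1)&1\,(1)&1\,(2)&1\,(2)&2\,(2)\\
k=4&0\,(0)&0\,(1)&1\,(2)&2\,(2)&2\,(3)&3\,(4)&3\,(4)&4\,(5)\\
k=5&0\,(1)&1\,(2)&2\,(3)&4\,(4)&4\,(5)&6\,(6)&6\,(7)&8\,(8)
\end{array}
\]
A symmetric line bundle with invariants $(d;v_3,v_4,v_5)$ has a section exactly when each $v_k$ is at most the first number. Some positive multiple of it has a section exactly when each $v_k$ is at most the second.
\end{example}

\end{document}
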